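\documentclass[prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ad}{a^\dagger}
\newcommand{\ev}[1]{\langle\Phi,#1\Phi\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{Optimal Quantum Energy Inequality for the Massive Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal Quantum Energy Inequality (QEI) is determined for the massive Ising model. For every mass and every state of finite mean energy, the time average of the energy density with weight $g^2$ is at least $-\frac{1}{12\pi}\int g'^2$, which is the sharp bound of the conformal scaling limit. This constant is one third of the previously known one, and cannot be reduced at any fixed mass. An explicit positive mass correction is also obtained, and shown to be sharp to leading order at short distances. For each weight and mass, the greatest lower bound is expressed as a trace on the one-particle space; it is always strictly better than the earlier QEI.
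\end{abstract}
\maketitle

\section{Introduction}

The total energy of a relativistic quantum field is nonnegative, but its energy density is not~\cite{EGJ}. Quantum Energy Inequalities (QEIs), which go back to Ford~\cite{Ford78}, limit this effect by bounding time averages of the expected energy density from below. The size of the bound controls how much negative energy a field can supply, and for how long, so one would like to know its best value.

There are two standard routes to a QEI. The first writes the averaged energy density as a sum of squares minus a constant. It applies to free fields of any mass~\cite{FE98,Fews00,FM03,Dawson}, but does not give sharp results. The second, due to Flanagan~\cite{Flanagan}, reparametrizes time. In two dimensions it gives sharp bounds for the massless scalar and Dirac fields~\cite{Flanagan,Vollick} and for all unitary positive-energy conformal field theories~\cite{FH05}. It relies on conformal symmetry, however, and does not carry over directly to nonzero mass~\cite{Dawson}.

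The first QEI for a model with nontrivial $S$-matrix was found by the first route. For the Ising model of mass $\mu>0$, Bostelmann, Cadamuro and Fewster~\cite{BCF} obtained
\begin{equation}\label{eq:old}
\int dt\,g(t)^2\ev{T^{00}(t,x)}\ \ge\ -\bcal_\mu(g):=-\frac{1}{4\pi^2}\int_\mu^\infty d\omega\,\omega^2|\tilde g(\omega)|^2\,Q_-(\omega/\mu)
\end{equation}
for real $g\in C_0^\infty(\rbb)$ and sufficiently regular normalized $\Phi$. Here $Q_-(u)=\sqrt{1-u^{-2}}-u^{-2}\log(u+\sqrt{u^2-1})$ and $\tilde g(\omega)=\int dt\,g(t)e^{i\omega t}$. They noted that $\bcal_\mu(g)\to\frac1{4\pi}\int g'^2$ as $\mu\to0$, which is three times the sharp conformal value, and they expected \eqref{eq:old} not to be sharp for $\mu>0$. Later work has enlarged the class of models. There are one-particle QEIs for general scattering functions~\cite{BC16,BCM}, a QEI for constant scattering functions that contains \eqref{eq:old} as a special case~\cite{BCM}, and bounds on null averages in terms of the ultraviolet central charge~\cite{FlissRolph}. To our knowledge, \eqref{eq:old} has remained the best bound for the Ising model.

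Here we find the optimal one. We first compute the infimum $-\ecal_\mu(g)$ of the left-hand side of \eqref{eq:old} over all states of finite mean energy; it is the trace in Eq.~\eqref{eq:exact} (Sec.~\ref{sec:states}). Our main result is the explicit QEI \eqref{eq:QEI} of Sec.~\ref{sec:qei}, which implies that for \emph{every} $\mu>0$,
\begin{equation}\label{eq:main}
\int dt\,g(t)^2\ev{T^{00}(t,x)}\ \ge\ -\frac1{12\pi}\int dt\,g'(t)^2 .
\end{equation}
We also prove $\ecal_\mu(g)<\bcal_\mu(g)$ for all $g\neq0$, confirming the expectation of~\cite{BCF}. Finally, we determine $\ecal_\mu(g)$ up to $O(\mu^2)$ (Sec.~\ref{sec:limit}), and deduce that the constant in \eqref{eq:main} is optimal at each fixed mass.

The proof of \eqref{eq:main} starts from the positivity argument of~\cite{Fews00,FM03,BCF}, carried out in Flanagan's time coordinate. The mass then produces a nonlocal term with an oscillating Bessel kernel, and two new ingredients control its sign. The mass gap allows us to average over frequency shifts in such a way that the kernel becomes a square. The function that multiplies the kernel is then shown to be nonnegative by an elementary integral inequality.

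\section{The Ising model}\label{sec:model}

The massive Ising model describes bosons of mass $\mu>0$ in $1+1$ dimensions with two-particle $S$-matrix $-1$. It is constructed on the antisymmetric Fock space over $\kcal=L^2(\rbb,dk)$~\cite{Lechner}, with vacuum $\Omega$, creators $\ad(k)$ and one-particle energy $\omega_k=\sqrt{k^2+\mu^2}$. We take from~\cite[Sec.~II]{BCF} the identification of its energy density with that of a free Majorana field on the same space. By covariance it suffices to consider the worldline $x=0$. There, using momentum in place of rapidity,
\begin{equation*}
\psi_{1,2}(t)=\int\frac{dk}{\sqrt{4\pi}}\,e^{i\pi(-2\pm1)/4}\sqrt{1\pm k/\omega_k}\;e^{i\omega_kt}\ad(k)+\text{h.c.},
\qquad
T^{00}(t)=\frac i2\sum_{j=1}^2{:}\psi_j(t)\dot\psi_j(t){:}\,.
\end{equation*}
Both components have the same vacuum two-point function,
\begin{equation*}
\langle\Omega,\psi_j(t)\psi_j(t')\Omega\rangle=W(t-t'),\qquad W(\tau)=\frac1{2\pi}\int_0^\infty dk\,e^{-i\omega_k\tau}.
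\end{equation*}
We will use the Mehler--Sonine integral for $J_0$ and its distributional derivative,
\begin{equation}\label{eq:bessel}
\frac1\pi\int_0^\infty dk\,\frac{\sin\omega_k\tau}{\omega_k}=\frac12\sgn(\tau)J_0(\mu\tau),\qquad
W(\tau)+W(-\tau)=\delta(\tau)-\frac\mu2J_1(\mu|\tau|).
\end{equation}

Throughout, $g\in C_0^\infty(\rbb)$ is real, nonzero, and supported in a compact interval $I$ of length $L$. We write $T(g^2)=\int dt\,g(t)^2T^{00}(t)$ and $\jb k=\sqrt{1+k^2}$, and $\|g\|$ is the $L^2$ norm.

It is useful to combine the two components into $\chi=(\psi_1-i\psi_2)/\sqrt2$. Set $E_k=\sgn(k)\,\omega_k$ and, for $k>0$,
\begin{equation*}
c(k)=e^{i\pi/4}\,\frac{a(k)+a(-k)}{\sqrt2},\qquad c(-k)=e^{-i\pi/4}\,\frac{\ad(k)-\ad(-k)}{\sqrt2}.
\end{equation*}
The $c(k)$ obey the canonical anticommutation relations, and in the vacuum exactly the modes with $k<0$ are filled. Since $(\sqrt{1+k/\omega_k}\pm\sqrt{1-k/\omega_k})^2=2(1\pm\mu/\omega_k)$, we have
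\begin{equation*}
\chi(t)=\int\frac{dk}{\sqrt{2\pi}}\sqrt{1+\mu/E_k}\;e^{-iE_kt}c(k),\qquad T^{00}=\frac i2\,{:}\chi^\dagger\dot\chi-\dot\chi^\dagger\chi{:}\,.
\end{equation*}
Therefore $T(g^2)=\int dk\,dk'\,A(k,k')\,{:}c^\dagger(k)c(k'){:}$, with
\begin{equation}\label{eq:A}
A(k,k')=\frac{E_k+E_{k'}}{4\pi}\sqrt{\Big(1+\frac{\mu}{E_k}\Big)\Big(1+\frac{\mu}{E_{k'}}\Big)}\;\widetilde{g^2}(E_k-E_{k'}).
\end{equation}

Let $\kcal_0\subset\kcal$ consist of the functions of compact support, and let $P_\pm$ be the projections onto $\pm k>0$. As $|E_k-k|\le\mu$, we have
\begin{equation*}
|A(k,k')|\le C_n\min(\jb k,\jb{k'})\,\jb{k-k'}^{-n}\quad\text{for all }n.
\end{equation*}
Hence $P_+AP_-$ is Hilbert--Schmidt. By Schur's test, the operators $A\jb k^{-1}$, $\jb k^{-1/2}A\jb k^{-1/2}$ and $\jb k^{-1/2}[A,\jb k]\jb k^{-1/2}$ are bounded. The first and third of these bounds are the hypotheses of Nelson's commutator theorem~\cite[Thm.~X.37]{RS}, by which $A$ is essentially self-adjoint on $\kcal_0$ and on every other core for $\jb k$. We denote its closure by $A$ too.

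Let $\dcal$ be the span of the vectors $\ad(\varphi_1)\cdots\ad(\varphi_n)\Omega$ with $n\ge0$ and $\varphi_i\in\kcal_0$. This is a form core for the Hamiltonian $H$. The blocks $P_\pm AP_\pm$ are form-bounded by a multiple of $\omega_k$, so their contributions to $T(g^2)$ are form-bounded by a multiple of $H$. The Hilbert--Schmidt blocks contribute terms bounded by a multiple of $N+1\le H/\mu+1$, where $N$ is the number operator. Thus $T(g^2)$ extends by continuity to all vectors of finite mean energy, and any lower bound need only be proved on $\dcal$.

\section{States with minimal averaged energy density}\label{sec:states}

We begin with the greatest lower bound itself. Let $A_\pm=\max(\pm A,0)$. Then
\begin{equation}\label{eq:exact}
\inf_\Phi\,\ev{T(g^2)}=-\ecal_\mu(g),\qquad
\ecal_\mu(g):=\Tr P_+A_-P_+\,+\,\Tr P_-A_+P_-\,,
\end{equation}
where $\Phi$ ranges over the unit vectors of finite mean energy. The traces are defined as the increasing limits, as $\Lambda\to\infty$, of those formed with $A^\Lambda_\pm=\min(A_\pm,\Lambda)$. Their finiteness will follow from Sec.~\ref{sec:qei}. Equation~\eqref{eq:exact} comes from filling the negative modes of a quadratic Hamiltonian. That idea is standard, and diagonalization has been applied to smeared stress tensors before~\cite{SFF}; we give the proof because $A$ is unbounded in both directions.

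Suppose that $X$ is a self-adjoint trace-class operator on $\kcal$, that its range lies in the domain of $A$, and that $AX$ is of trace class. We claim that
\begin{equation}\label{eq:compare}
-P_-\le X\le P_+\ \text{ as forms on }\overline{\Ran A}\quad\Longrightarrow\quad\Tr AX\ge-\ecal_\mu(g).
\end{equation}
Indeed, $(A_\pm^\Lambda)^{1/2}$ maps into $\overline{\Ran A}$. Conjugating the hypothesis with these operators gives
\begin{equation*}
\Tr A_+^\Lambda X\ge-\Tr P_-A_+^\Lambda P_-,\qquad \Tr A_-^\Lambda X\le\Tr P_+A_-^\Lambda P_+ .
\end{equation*}
Moreover $A_+^\Lambda-A_-^\Lambda=F_\Lambda(A)A$ with $F_\Lambda(y)=\min(1,\Lambda/|y|)$, and $F_\Lambda(A)\to1$ strongly. So $\Tr(A_+^\Lambda-A_-^\Lambda)X\to\Tr AX$, which proves \eqref{eq:compare}.

For a unit vector $\Phi\in\dcal$, put $X(k',k)=\ev{{:}c^\dagger(k)c(k'){:}}$. This is the kernel of a finite-rank operator with range in $\kcal_0$. The anticommutation relations give $0\le X+P_-\le1$, and $\ev{T(g^2)}=\Tr AX$. By \eqref{eq:compare}, the infimum in \eqref{eq:exact} is at least $-\ecal_\mu(g)$.

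For the converse, let $\lcal_n\subset\kcal_0$ be the space of step functions on $[-n,n]$ with mesh $2^{-n}$. Let $\Pi_n$ be the projection onto $\lcal_n$, which commutes with $P_\pm$, and let $A_n=\Pi_nA\Pi_n$. Starting from $\Omega$, empty the finitely many modes in $P_-\lcal_n$ and then fill the negative eigenmodes of $A_n$. This gives a unit vector $\Phi_n\in\dcal$ with $X=1_{(-\infty,0)}(A_n)-P_-\Pi_n$, so that
\begin{equation*}
\langle\Phi_n,T(g^2)\Phi_n\rangle=-\Tr(A_n)_--\Tr P_-A_n=-\Tr P_+(A_n)_-P_+-\Tr P_-(A_n)_+P_- .
\end{equation*}
The union of the $\lcal_n$ is a core for $\jb k$, hence for $A$, and on it $A_n\to A$ strongly. Convergence on a common core implies strong convergence of bounded continuous functions of the operators~\cite[Thms.~VIII.25 and VIII.20]{RS}. In particular $(A_n)^\Lambda_\pm\to A_\pm^\Lambda$ strongly. Fatou's lemma, followed by $\Lambda\to\infty$, yields $\limsup_n\langle\Phi_n,T(g^2)\Phi_n\rangle\le-\ecal_\mu(g)$. This establishes \eqref{eq:exact}.

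\section{The Quantum Energy Inequality}\label{sec:qei}

We now come to the explicit bound. For $\tau>0$, let $S_\tau$ be the set of $t$ such that $g$ has no zero in $[t,t+\tau]$, and define
\begin{equation*}
\Delta_g(\tau)=\|g\|^2-\int_{S_\tau}\frac{\tau^2\,dt}{g(t)\,g(t+\tau)\,m(t)^2},\qquad m(t)=\int_t^{t+\tau}\frac{dy}{g(y)^2}.
\end{equation*}
We will prove that, for every $\mu>0$ and every unit vector $\Phi$ of finite mean energy,
\begin{equation}\label{eq:QEI}
\ev{T(g^2)}\ \ge\ -\frac{\|g'\|^2}{12\pi}+\frac1\pi\int_0^\infty d\tau\,\frac{J_1(\mu\tau)^2}{\tau^3}\,\Delta_g(\tau),
\end{equation}
and that
\begin{equation}\label{eq:pos}
\Delta_g(\tau)\ge0\quad\text{for all }\tau>0 .
\end{equation}
For $\tau\ge L$ the set $S_\tau$ is empty, so $\Delta_g(\tau)=\|g\|^2$. Consequently
\begin{equation}\label{eq:upper}
\ecal_\mu(g)\ \le\ \frac{\|g'\|^2}{12\pi}-\frac{\|g\|^2}{\pi}\int_L^\infty d\tau\,\frac{J_1(\mu\tau)^2}{\tau^3}\ <\ \frac{\|g'\|^2}{12\pi},
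\end{equation}
which contains \eqref{eq:main}.

\emph{A family of bounds.} Let $\gamma$ be a smooth, strictly positive function, and put $s(t)=\int_0^t\gamma^{-2}$. As a function of $t$, the product $\gamma(t)\gamma(t')(s(t)-s(t'))$ solves $y''=(\gamma''/\gamma)y$ with $y(t')=0$ and $y'(t')=1$. With $\tau=t-t'$ it follows that
\begin{equation}\label{eq:taylor}
\frac{\sqrt{s'(t)s'(t')}}{s(t)-s(t')}=\frac1\tau-\frac{\gamma''(t')}{6\gamma(t')}\,\tau+O(\tau^2).
\end{equation}
Consider the distribution
\begin{equation*}
Z(t,t')=s'(t)s'(t')\int_0^\infty\frac{d\lambda}\pi\,\lambda\,e^{-i\lambda(s(t)-s(t'))}=-\frac1\pi\,\partial_t\partial_{t'}\log\big(s(t)-s(t')-i0\big).
\end{equation*}
It splits as $Z=Z_0+R$, where $Z_0$ is the same expression for $s(t)=t$, and
\begin{equation}\label{eq:R}
R(t,t')=-\frac1\pi\,\partial_t\partial_{t'}\log\frac{s(t)-s(t')}{t-t'}=\frac1\pi\bigg[\frac1{(t-t')^2}-\frac{s'(t)s'(t')}{(s(t)-s(t'))^2}\bigg]
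\end{equation}
is smooth and symmetric. By \eqref{eq:taylor}, $R(t,t)=\gamma''(t)/(3\pi\gamma(t))$. The antisymmetric part of $Z$ is that of $Z_0$, namely $i\delta'(t-t')$.

Next let $\sigma$ be an even probability measure on $[-\mu,\mu]$, and let $K(\tau)=\int d\sigma(\nu)\,e^{-i\nu\tau}$. Define
\begin{equation*}
u_{\lambda,\nu}(t)=g(t)s'(t)e^{i\lambda s(t)+i\nu t},\qquad
b(\omega)=\int_0^\infty\frac{d\lambda}\pi\,\lambda\,\Big|\int dt\,u_{\lambda,\omega}(t)\Big|^2\ \ge0 .
\end{equation*}
For a unit vector $\Phi\in\dcal$, the function $G_j(t,t')=\ev{{:}\psi_j(t)\psi_j(t'){:}}$ is smooth and antisymmetric. Writing $\psi_j(u)=\int dt\,u(t)\psi_j(t)$, we have
\begin{equation*}
0\le\|\psi_j(u)\Phi\|^2=\frac1{2\pi}\int_0^\infty dk\,|\tilde u(\omega_k)|^2+\int dt\,dt'\,\overline{u(t)}\,u(t')\,G_j(t,t').
\end{equation*}
We set $u=u_{\lambda,\nu}$ and integrate against $\pi^{-1}\lambda\,d\lambda\,d\sigma(\nu)$ over $\lambda>0$. The last term decays rapidly in $\lambda$, uniformly in $\nu$. Its integral is the value of $Z$ on the antisymmetric test function $g(t)g(t')K(t-t')G_j(t,t')$. Since $G_j(t,t)=0$ and $K(0)=1$, this value is
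\begin{equation*}
i\int dt\,g(t)^2\,\partial_{t'}G_j(t,t')\big|_{t'=t}=i\int dt\,g(t)^2\,\ev{{:}\psi_j\dot\psi_j{:}(t)} .
\end{equation*}
Averaging over $j=1,2$, we arrive at
\begin{equation}\label{eq:family}
\ev{T(g^2)}\ \ge\ -\frac1{2\pi}\int_0^\infty dk\int d\sigma(\nu)\,b(\omega_k+\nu).
\end{equation}
For $\gamma=1$ and $\sigma=\delta_0$, this is the bound \eqref{eq:old}, in the form in which it is derived in~\cite[Sec.~IV]{BCF}.

To evaluate \eqref{eq:family} we need the cosine transform of $b$. The splitting of $Z$ gives
\begin{equation}\label{eq:bsplit}
b(\omega)=\int_0^\infty\frac{d\lambda}\pi\,\lambda\,|\tilde g(\lambda+\omega)|^2+\int d\tau\,r(\tau)e^{-i\omega\tau},\qquad
r(\tau)=\int dt\,g(t)g(t+\tau)R(t,t+\tau),
\end{equation}
where $r\in C_0^\infty(\rbb)$ is even. So $b$ decays rapidly as $\omega\to+\infty$, and
\begin{equation*}
\beta(\tau):=\int_0^\infty d\omega\,b(\omega)\cos\omega\tau=\frac1\pi\int_0^\infty d\omega\,|\tilde g(\omega)|^2\,\frac{1-\cos\omega\tau}{\tau^2}+\pi r(\tau).
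\end{equation*}
By Plancherel's theorem and \eqref{eq:R}, for $\tau>0$,
\begin{equation}\label{eq:beta}
\beta(\tau)=\frac{\|g\|^2}{\tau^2}-\int dt\,\frac{g(t)g(t+\tau)\,s'(t)s'(t+\tau)}{(s(t+\tau)-s(t))^2},\qquad
\beta(0)=\frac{\|g'\|^2}2+\frac13\int dt\,g^2\,\frac{\gamma''}\gamma .
\end{equation}
Also $|\beta(\tau)|\le\beta(0)$, because $b\ge0$.

\emph{The choice of $\sigma$.} We take the semicircle law,
\begin{equation*}
d\sigma(\nu)=\frac2{\pi\mu^2}\sqrt{\mu^2-\nu^2}\,d\nu,\qquad K(\tau)=\frac{2J_1(\mu\tau)}{\mu\tau}.
\end{equation*}
Because of the mass gap, $\omega_k+\nu\ge0$ throughout \eqref{eq:family}. The double integral there is thus $\int_0^\infty d\omega\,v(\omega)b(\omega)$, where $v$ is the density of the image of $dk\,d\sigma(\nu)$ under $(k,\nu)\mapsto\omega_k+\nu$. Equivalently, $K(\tau)W(\tau)=\frac1{2\pi}\int_0^\infty d\omega\,v(\omega)e^{-i\omega\tau}$. Adding the same identity at $-\tau$ and using \eqref{eq:bessel}, we find
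\begin{equation*}
\frac1{2\pi}\int_{-\infty}^\infty d\omega\,v(|\omega|)e^{-i\omega\tau}=K(\tau)\Big[\delta(\tau)-\frac\mu2J_1(\mu|\tau|)\Big]=\delta(\tau)-\frac{J_1(\mu\tau)^2}{|\tau|}.
\end{equation*}
The last kernel is nonnegative and integrable, which is the purpose of this choice. Hence $v(\omega)=1-2\int_0^\infty d\tau\,\tau^{-1}J_1(\mu\tau)^2\cos\omega\tau$, and Fubini's theorem turns \eqref{eq:family} into
\begin{equation}\label{eq:preQEI}
\ev{T(g^2)}\ \ge\ -\frac{\beta(0)}{2\pi}+\frac1\pi\int_0^\infty d\tau\,\frac{J_1(\mu\tau)^2}\tau\,\beta(\tau).
\end{equation}

\emph{The choice of $\gamma$.} We take $\gamma=\sqrt{g^2+\epsilon^2}$ and let $\epsilon\to0$. We have $|\gamma'|\le|g'|$, and $g'=0$ almost everywhere on the zero set of $g$. Integration by parts and dominated convergence give
\begin{equation}\label{eq:schwarz}
\int dt\,g^2\,\frac{\gamma''}\gamma=-\int dt\,\gamma'^2\Big(1+\frac{\epsilon^2}{\gamma^2}\Big)\ \longrightarrow\ -\|g'\|^2 .
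\end{equation}
So $\beta(0)\to\|g'\|^2/6$, and $|\beta(\tau)|\le\|g'\|^2/2$ for all $\epsilon$ and $\tau$.

Now fix $\tau>0$ and put $M=\sup|g'|$. For $y$ equal to either $t$ or $t+\tau$,
\begin{equation*}
s(t+\tau)-s(t)\ \ge\ \int_0^\tau\frac{dx}{(\gamma(y)+Mx)^2}=\frac{\tau}{\gamma(y)(\gamma(y)+M\tau)} .
\end{equation*}
Since $|g|\le\gamma$, the integrand in the first formula of \eqref{eq:beta} is bounded in modulus by $\tau^{-2}(\sup\gamma+M\tau)^2$, and it vanishes for $t\notin I$. For $t\in S_\tau$ it converges to $[g(t)g(t+\tau)m(t)^2]^{-1}$. For $t\notin S_\tau$ it converges to zero: either $g(t)g(t+\tau)=0$, or $g$ has a zero inside the interval and $s(t+\tau)-s(t)\to\infty$. Thus $\beta(\tau)\to\Delta_g(\tau)/\tau^2$. Dominated convergence in \eqref{eq:preQEI} now yields \eqref{eq:QEI}.

\emph{Positivity of $\Delta_g$.} Fix $\tau>0$. For $t\in S_\tau$ and $y\in[t,t+\tau]$, let $p_0=g(t)^{-2}$, $p_1=g(t+\tau)^{-2}$, and
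\begin{equation*}
q(t,y)=\frac1{m(t)}\int_t^y\frac{dx}{g(x)^2}\ \in[0,1],\qquad
\ell(t,y):=-\partial_tq(t,y)=\frac{(1-q)p_0+qp_1}{m(t)}\ >0 .
\end{equation*}
Changing variables from $y$ to $q$, we get
\begin{equation*}
\int_t^{t+\tau}\frac{dy}{g(y)^2\,\ell(t,y)}=m(t)^2\int_0^1\frac{dq}{(1-q)p_0+qp_1}\ \le\ \frac{m(t)^2}{\sqrt{p_0p_1}}=m(t)^2g(t)g(t+\tau).
\end{equation*}
The inequality holds because the $q$ integral is the reciprocal of the logarithmic mean of $p_0$ and $p_1$, and the logarithmic mean is at least the geometric mean. The Cauchy--Schwarz inequality then gives
\begin{equation*}
\frac{\tau^2}{g(t)g(t+\tau)m(t)^2}\ \le\ \int_t^{t+\tau}dy\,g(y)^2\,\ell(t,y).
\end{equation*}
Integrate this over $t\in S_\tau$ and exchange the order of integration. If $y$ lies in the component $(t_-,t_+)$ of $\{g\ne0\}$, then $t$ ranges over the single interval $[y-\tau,y]\cap(t_-,t_+-\tau)$. The integral of $\ell=-\partial_tq$ over this interval is at most $1$, since $0\le q\le1$. The total is therefore at most $\|g\|^2$, which is \eqref{eq:pos}.

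\emph{Comparison with the earlier bound.} In \eqref{eq:family}, take $\sigma=\delta_0$ and $s(t)=t+\epsilon t^3$ with $\epsilon>0$. By \eqref{eq:R}, $R=-\epsilon/\pi+O(\epsilon^2)$ on $I\times I$, together with all derivatives. Then \eqref{eq:bsplit} gives
\begin{equation*}
\ecal_\mu(g)\ \le\ \bcal_\mu(g)-\frac\epsilon{2\pi^2}\int_0^\infty dk\,|\tilde g(\omega_k)|^2+O(\epsilon^2).
\end{equation*}
The integral is positive because $\tilde g$ is entire and not identically zero. Hence $\ecal_\mu(g)<\bcal_\mu(g)$ for every $g\neq0$ and every $\mu>0$.

\section{The short-distance limit}\label{sec:limit}

It remains to show that \eqref{eq:QEI} is sharp. We will prove that, for each fixed $g$,
\begin{equation}\label{eq:asym}
\ecal_\mu(g)=\frac{\|g'\|^2}{12\pi}-\frac{\|g\|^2}{4\pi}\,\mu^2\log\frac1{\mu L}+O(\mu^2)\qquad(\mu\to0).
\end{equation}
This also settles the question at fixed mass. For $g_a(t)=g(t/a)$, rescaling $k$ in \eqref{eq:A} shows that $\ecal_\mu(g_a)=a^{-1}\ecal_{a\mu}(g)$, while $\|g_a'\|^2=a^{-1}\|g'\|^2$. Letting $a\to0$ and recalling \eqref{eq:upper}, we obtain
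\begin{equation*}
\sup_{g\ne0}\frac{\ecal_\mu(g)}{\|g'\|^2}=\frac1{12\pi}\qquad\text{for every }\mu>0 .
\end{equation*}

The upper estimate in \eqref{eq:asym} follows from \eqref{eq:upper} and $J_1(x)=x/2+O(x^3)$. For the lower estimate, we adapt the massless minimizing states of~\cite{Flanagan,Vollick,FH05} to the massive field and apply \eqref{eq:compare}. All constants below may depend on $g$, but not on $\mu$ or $\epsilon$.

\emph{Reduction to the interval.} Let $D=i\partial_t$ and $B=gDg$. For a smooth kernel $F$ on $I\times I$, the operators $F$ and $BF$ are of trace class on $L^2(I)$, and
\begin{equation}\label{eq:trB}
\Tr BF=\frac i2\int dt\,g(t)^2\,(\partial_t-\partial_{t'})F(t,t')\big|_{t'=t}.
\end{equation}
Define the bounded map $V:L^2(I)\to\kcal$ by $(Vu)(k)=\sqrt{(1+\mu/E_k)/2\pi}\;\tilde u(E_k)$. Then $A=VBV^*$ on $\kcal_0$. As forms on $L^2(I)$, we have $V^*P_\pm V=w(D)\theta(\pm D)$, where $\theta$ is the step function and
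\begin{equation*}
w(\omega)=\sqrt{\frac{\omega+\mu}{\omega-\mu}}\quad(|\omega|>\mu),\qquad w(\omega)=0\quad(|\omega|\le\mu).
\end{equation*}
By \eqref{eq:bessel}, $w(D)$ is convolution with $\delta+\kappa$, where
\begin{equation*}
\kappa(\tau)=-\frac\mu2J_1(\mu|\tau|)-\frac{i\mu}2\sgn(\tau)J_0(\mu\tau).
\end{equation*}

Choose an even real $\zeta\in C_0^\infty(\rbb)$ equal to $1$ on $[-L,L]$, and let $w^\sharp=1+\widetilde{\zeta\kappa}$. This function is real, and $w^\sharp(D)=w(D)=V^*V$ as forms on $L^2(I)$. The two terms of $\zeta\kappa$ have the forms $\mu^2|\tau|h_1(\tau)$ and $\mu\sgn(\tau)h_0(\tau)$, where $h_0$ and $h_1$ stay bounded in $C_0^\infty(\rbb)$ as $\mu\to0$. They give the even and odd parts of $w^\sharp-1$, respectively. Integrating by parts, we see that $w^\sharp\ge\frac12$ for small $\mu$, and that $n:=\sqrt{w^\sharp}=1+n_e+n_o$ with $n_e$ even, $n_o$ odd, and
\begin{equation}\label{eq:symbols}
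|\partial_\omega^jn_o(\omega)|\le C\mu\jb\omega^{-1-j},\qquad|\partial_\omega^jn_e(\omega)|\le C\mu^2\jb\omega^{-2-j}\qquad(j=0,1).
\end{equation}
We use the same letters for the operators $n(D)$, $n_e(D)$ and $n_o(D)$.

The difference $e=w^\sharp-w$ is the Fourier transform of $(\zeta-1)\kappa$. Since $w$ is locally integrable, and is a smooth symbol of order zero outside a compact set, $e$ is the sum of a compactly supported integrable function and a Schwartz function. In particular $e(D)\theta(-D)$ has a smooth kernel.

\emph{The trial operator.} Let $\gamma=\sqrt{g^2+\epsilon^2}$ and $s'=\gamma^{-2}$ as before. Let $Q$ be the projection on $L^2(\rbb)$ obtained by conjugating $\theta(-D)$ with the unitary $u\mapsto\sqrt{s'}\,(u\circ s)$. Then $Y=Q-\theta(-D)$ has operator norm at most $1$, and it has the smooth kernel
\begin{equation*}
Y(t,t')=\frac i{2\pi}\bigg[\frac{\sqrt{s'(t)s'(t')}}{s(t)-s(t')}-\frac1{t-t'}\bigg].
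\end{equation*}
This kernel vanishes if $t$ and $t'$ lie outside $I$ on the same side. Together with its derivatives, it decays like $|t-t'|^{-2}$ if they lie on opposite sides, and like $|t-t'|^{-1}$ if one of them lies in $I$. So for each $\epsilon$ it belongs to all Sobolev spaces on $\rbb^2$, as does the kernel of $nYn$.

Let $X_0$ be the compression of $nYn+e(D)\theta(-D)$ to $L^2(I)$. As forms on that space,
\begin{equation*}
X_0+V^*P_-V=nQn\ge0,\qquad V^*P_+V-X_0=n(1-Q)n\ge0 .
\end{equation*}
Since $V^*V\ge\frac12$, the range of $V$ is closed, and so contains $\overline{\Ran A}$. The trace-class operator
\begin{equation*}
X=V(V^*V)^{-1}X_0(V^*V)^{-1}V^*
\end{equation*}
satisfies $V^*XV=X_0$. Hence $-P_-\le X\le P_+$ on $\Ran V$. For $f\in C^\infty(I)$ and $\varphi\in\kcal_0$, we have $\langle A\varphi,V(V^*V)^{-1}f\rangle=\langle\varphi,VBf\rangle$. By essential self-adjointness, $\Ran X$ therefore lies in the domain of $A$, and $AX=VBX_0(V^*V)^{-1}V^*$ is of trace class. Now \eqref{eq:compare} gives
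\begin{equation}\label{eq:trial}
-\ecal_\mu(g)\ \le\ \Tr AX=\Tr BX_0=\Tr(B\,nYn)+\frac{\|g\|^2}{2\pi}\int_{-\infty}^0d\omega\,\omega\,e(\omega).
\end{equation}

\emph{Evaluation.} Because $(\zeta-1)\kappa$ vanishes near $\tau=0$, both $e$ and $\omega e$ have integral zero over $\rbb$. Using $|\omega|=\pi^{-1}\int d\tau\,(1-\cos\omega\tau)/\tau^2$, we obtain
\begin{equation}\label{eq:log}
\begin{aligned}
\frac1{2\pi}\int_{-\infty}^0d\omega\,\omega\,e(\omega)&=-\frac1{4\pi}\int d\omega\,|\omega|\,e(\omega)
=\frac\mu{2\pi}\int_0^\infty d\tau\,(1-\zeta(\tau))\frac{J_1(\mu\tau)}{\tau^2}\\
&=\frac{\mu^2}{4\pi}\log\frac1{\mu L}+O(\mu^2).
\end{aligned}
\end{equation}

In $nYn$, the terms linear in $n_o$ add up to a kernel that is Hermitian and real, hence symmetric. By \eqref{eq:trB} they do not contribute to the trace. Therefore $\Tr(B\,nYn)=\sum_p\Tr(pBp\,Y)$, where $p$ runs over $1+n_e$ and $n_o$. Cyclicity may be used here because $BpY$ is the product of the Hilbert--Schmidt operators $g\jb D^{-1}$ and $\jb DDgpY$. We write
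\begin{equation}\label{eq:comm}
pBp=g\,p^2D\,g+[p,g]\,D\,g\,p+g\,p\,D\,[g,p].
\end{equation}
In frequency space, $[p,g]$ has the kernel $(p(\omega)-p(\omega'))\,\tilde g(\omega-\omega')/2\pi$. The mean value theorem and \eqref{eq:symbols} then give the Hilbert--Schmidt bounds
\begin{equation*}
\|[n_o,g]D\|_{\rm HS}\le C\mu,\qquad\|gn_o\|_{\rm HS}\le C\mu,\qquad\|[n_e,g]D\jb D\|_{\rm HS}\le C\mu^2,\qquad\|g\jb D^{-1}\|_{\rm HS}\le C .
\end{equation*}
These and their adjoints show that the last two terms of \eqref{eq:comm} have trace norm $O(\mu^2)$ for both values of $p$. As $Y$ has operator norm at most $1$, they contribute $O(\mu^2)$.

Next, $\sum_pp^2=(1+n_e)^2+n_o^2$ is the even part of $w^\sharp$. So the first terms of \eqref{eq:comm} add up to $B$ plus the operator with kernel $g(t)h(t-t')g(t')$, where
\begin{equation*}
h(\tau)=-\frac{i\mu}2\,\partial_\tau\big[\zeta(\tau)J_1(\mu|\tau|)\big],\qquad|h(\tau)|\le C\mu^2 .
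\end{equation*}
Both $(t-t')/(s(t)-s(t'))$ and $\gamma(t)\gamma(t')$ lie between the extreme values of $\gamma^2$ on the interval joining $t$ and $t'$. Since $|g|\le\gamma$ and $(\gamma^2)'=(g^2)'$, it follows that
\begin{equation*}
|g(t)g(t')Y(t,t')|\ \le\ \frac1{2\pi|t-t'|}\bigg|\frac{t-t'}{s(t)-s(t')}-\gamma(t)\gamma(t')\bigg|\ \le\ \frac1{2\pi}\sup|(g^2)'| .
\end{equation*}
The term containing $h$ therefore also contributes $O(\mu^2)$, uniformly in $\epsilon$. Finally, \eqref{eq:trB} and \eqref{eq:taylor} evaluate $\Tr BY$, so that
\begin{equation*}
\Tr(B\,nYn)=\frac1{12\pi}\int dt\,g^2\,\frac{\gamma''}\gamma+O(\mu^2).
\end{equation*}
We insert this and \eqref{eq:log} into \eqref{eq:trial}, and let $\epsilon\to0$ using \eqref{eq:schwarz}. The result is the lower estimate in \eqref{eq:asym}.

\section{Conclusion}

The massive Ising model obeys the sharp QEI of its conformal scaling limit. For every sampling function, a nonzero mass strictly reduces the amount of negative energy available, and the conformal value is recovered at short distances. For example, suppose that a state in $\dcal$ has energy density at most $-\rho_0$ throughout a time interval of length $L$. Since the infimum of $\|g'\|^2/\|g\|^2$ on that interval is $\pi^2/L^2$, Eq.~\eqref{eq:upper} gives
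\begin{equation*}
\rho_0\ \le\ \frac\pi{12L^2}-\frac1\pi\int_L^\infty d\tau\,\frac{J_1(\mu\tau)^2}{\tau^3}.
\end{equation*}
The derivation of \eqref{eq:QEI} treats each real field component separately. It therefore applies to the two-dimensional Dirac field, with the right-hand side doubled. This extends Vollick's bound~\cite{Vollick} to all masses, and improves the mass-independent constant of~\cite{Dawson} by a factor of three.

The optimum $\ecal_\mu(g)$ is given here as a trace, and we have not evaluated it in closed form at finite mass. The explicit bound \eqref{eq:QEI} agrees with it up to $O(\mu^2)$, but is not designed for large $\mu L$. In that regime \eqref{eq:old} decays faster than any inverse power of $\mu$ and remains the better explicit estimate. We also leave open whether $\ecal_\mu(g)$ is monotone in $\mu$, and whether the conformal bound survives a nonzero mass for the free scalar field (cf.~\cite{FE98}) or in other integrable models.

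\end{document}
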